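\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bfseries Selberg-type product formulas\\ and Muttalib--Borodin ensembles: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For the Laguerre, Jacobi and Jacobi prime weights, Forrester and Ipsen evaluated the normalisation of the Muttalib--Borodin ensemble as a product and computed its biorthogonal polynomials. Under a mild moment condition, we determine every weight on the half-line for which such a product formula exists. There are four families: classical, $q$-classical, hyperbolic, and one governed by the Frobenius determinant. For each we give the multi-parameter normalisation and both sets of biorthogonal polynomials. We also treat every Dyson index $\beta\ne2$. There the only weight with a product formula is the log-normal one, for which the factorisation is trivial.
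\end{abstract}

\section{Introduction}

\subsection{Statement of the problem and summary of results}

A \emph{weight} is a positive measure $\mu$ on $(0,\infty)$ with infinite support. Write $M(s)=\int x^s\,d\mu(x)$. Let $I$ be the interior of the set of real $s$ with $M(s)<\infty$, and $|I|\le\infty$ its length. We study
\begin{equation}\label{Z}
Z_N(a,\theta)=\int\prod_{1\le i<j\le N}\big|(x_j-x_i)(x_j^\theta-x_i^\theta)\big|^\tau\prod_{k=1}^Nx_k^a\,d\mu(x_k),
\end{equation}
where $\tau=\beta/2>0$ is fixed, $\theta>0$, and both $a$ and $a+\tau(N-1)(\theta+1)$ lie in $I$. For $\tau=1$ this is the normalisation of the Muttalib--Borodin ensemble.

Forrester and Ipsen \cite{FI} used the Selberg integral to evaluate \eqref{Z}, a multi-parameter extension, and the biorthogonal polynomials, for $\tau=1$ and three classical weights. For instance, $d\mu=e^{-x}dx$ gives
\[
Z_N=\theta^{N(N-1)/2}\prod_{l=1}^N l!\,\Gamma(a+(l-1)\theta+1).
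\]
Our aim is to find all pairs $(\mu,\tau)$ that admit a formula of this kind. We say that $Z_N$ has \emph{product form} if, on some non-empty open set,
\[
Z_N(a,\theta)=f_1(\ell_1(a,\theta))\cdots f_d(\ell_d(a,\theta)),
\]
where the $\ell_k$ are real linear forms and the $f_k$ are arbitrary functions. The number $d$, the forms and the functions may all depend on $N$.

Two weights are \emph{equivalent} if they are related by multiplication by $Cx^c$, dilation, and the inversion $x\mapsto1/x$. These operations preserve product form. Consider the following four families.

\begin{itemize}
\item[(C)] \emph{Classical weights:} $e^{-x}dx$; $\ (1-x)^bdx$ on $(0,1)$; $\ (1+x)^{-b}dx$.

\item[(Q)] \emph{$q$-classical weights:} the solutions of a $q$-Pearson equation
\begin{equation}\label{Pearson}
\int f(x)(B_0x-A_0)\,d\mu=\int f(qx)(A_1-B_1x)\,d\mu,\qquad f\in C_c(0,\infty),
\end{equation}
with $0<q<1$ and real $A_0,A_1,B_0,B_1$, not all zero. Examples are the little $q$-Jacobi weight, $(-bx;q)_\infty\,dx/(-x;q)_\infty$, and the log-normal weight $e^{-c\log^2x}dx/x$.

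\item[(H)] \emph{Hyperbolic weights:} $G_h(iL\log x/2\pi)\,dx/x$, where $L>0$, $0<2h<L+1$, and
\begin{equation}\label{G}
G_h(s)=\exp\int_0^\infty(\cosh2st-1)\frac{\sinh((L+1-2h)t)}{t\sinh t\,\sinh Lt}\,dt,\qquad|\re s|<h.
\end{equation}
Up to equivalence these include $dx/(1+x^L)$, and also $dx/\prod_{k=0}^{n-1}(1+xe^{i\pi(n-1-2k)/L})$ for positive integers $n<L+1$.

\item[(F)] \emph{Frobenius weights:} for $c,L>0$ and $0<q<1$,
\[
c\,\delta_1+\mathbf 1_{(0,1)}\frac{dx}x,\qquad
c\,\delta_1+\sum_{n\ge1}\delta_{q^n},\qquad
\sum_{n\in\Z}\frac{\delta_{q^n}}{1+cq^{Ln}}.
\]
\end{itemize}

\begin{theorem}\label{T1}
Let $\tau=1$ and $|I|>3$. The following are equivalent.
\begin{enumerate}
\item[(i)] $Z_2$ and $Z_3$ have product form.
\item[(ii)] $Z_N$ has product form for every $N$ for which it is defined.
\item[(iii)] $\mu$ is equivalent to a weight in one of the families {\rm(C), (Q), (H), (F)}.
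\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $\tau>0$, $\tau\ne1$ and $|I|>2\tau$. Then $Z_2$ has product form if and only if $\mu$ is equivalent to a log-normal weight.
\end{theorem}

For the log-normal weight, product form says only that $x_1x_2$ and $x_1/x_2$ are independent, and the factor depending on $\theta$ is left unevaluated. Apart from this case, no weight gives a Selberg-type evaluation of \eqref{Z} at any $\beta\neq2$.

In Sections \ref{S2} and \ref{S3} we extend the evaluations of \cite{FI} to all four families. Section \ref{S4} shows that the list is complete. It also gives the classification on the whole line for even weights and for even weights times a linear factor. General weights on the whole line are not classified here. Theorem \ref{T2} is proved in Section \ref{S5}.

\subsection{Context of the problem}

The ensembles are due to Muttalib \cite{Mu} and Borodin \cite{Bo}, and matrix models appear in \cite{Ch,FW}. For the Laguerre and Jacobi biorthogonal polynomials see \cite{Ko,Ca,MT} and the history in \cite{FI}. Members of (Q) were treated by Al-Salam and Verma \cite{AV} and by Dolivet and Tierz \cite{DT}.

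The closest general theory is that of Iserles and N{\o}rsett \cite{IN1,IN2}. They assume that quotients of consecutive moments are M\"obius functions of a parameter, compute the polynomials, and study which weights have this property. More recently, Claeys and Zhang \cite{CZ} obtained factorised normalisations for biorthogonal ensembles of derivative type. Both works assume a structure and deduce a formula. We assume only that some product formula exists, and deduce the structure. It is the M\"obius one for (C), (Q) and (H), but not for (F).

The determinant evaluations that we need are known \cite{Kr,Fr}. The first weight in (F) is Krall's Jacobi-type weight \cite{Krall}, and the Frobenius determinant was used to construct Laurent biorthogonal polynomials in \cite{TZ}. Characterisations of elliptic functions related to Proposition \ref{Ptwo} occur in the theory of addition formulas \cite{BB} and in web geometry \cite{PP}; we do not use them. We know of no earlier version of either theorem.

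\section{Product formulas and normalisation}\label{S2}

In this section and the next, $\tau=1$. Let $\gamma_1<\dots<\gamma_N$ with $\gamma_1,\gamma_N+N-1\in I$, and put $|\gamma|=\sum\gamma_i$. Following \cite{FI}, consider the probability measure
\begin{equation}\label{PDF}
\frac1{N!\,D_N(\gamma)}\prod_{i<j}(x_j-x_i)\det[x_j^{\gamma_i}]\prod_kd\mu(x_k),
\qquad D_N(\gamma)=\det[M(\gamma_i+j-1)]_{i,j=1}^N.
\end{equation}
The normalisation is Andr\'eief's identity. In particular $Z_N=N!\,D_N(a,a+\theta,\dots,a+(N-1)\theta)$. Throughout we write
\[
r(s)=M(s+1)/M(s),\qquad J=I\cap(I-1).
\]
Since $\log M$ is strictly convex, $r$ is positive and strictly increasing on $J$.

\subsection{Classical, $q$-classical and hyperbolic weights}

Say that $\mu$ has \emph{order one} if $r=A/B$, where $A,B$ are independent solutions of $f''=\kappa^2f$ for some $\kappa\in\C$.

For (C) we take $\kappa=0$, $A=s+1$, and $B=1$, $s+b+2$ or $b-2-s$ respectively. By uniqueness of the Mellin transform, \eqref{Pearson} is equivalent to
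\begin{equation}\label{rq}
r(s)=(A_0+A_1q^s)/(B_0+B_1q^s),
\end{equation}
so (Q) has order one with $\kappa=\frac12\log q$.

For (H) put $g=(L+1)/2-h$. In terms of the double sine function with periods $1$ and $L$, one has $G_h(s)=S_2(h)^2/(S_2(h+s)S_2(h-s))$. The hyperbolic beta integral (\cite{FKV}, \cite[Appendix C]{Ru}) states that, for a constant $C>0$,
\[
\int_0^\infty x^s\,G_h(iL\log x/2\pi)\,\frac{dx}x=C\,G_g(s),\qquad|\re s|<g.
\]
Thus $I=(-g,g)$. Using $\int_0^\infty\frac{\cosh ct-1}{t\sinh Lt}dt=-\log\cos\frac{\pi c}{2L}$, we obtain from \eqref{G}
\begin{equation}\label{rh}
r(s)=\exp\int_0^\infty\frac{2\sinh((2s+1)t)\sinh2ht}{t\sinh Lt}\,dt
=\frac{\sin(\pi(g+s)/L)}{\sin(\pi(g-1-s)/L)}.
\end{equation}
So (H) has order one with $\kappa=i\pi/L$. The same integral gives the two elementary examples in (H), which are the cases $2g=L$ and $2g=n$.

For a weight of order one, set
\[
[s]=\kappa^{-1}\sinh\kappa s,\qquad w_k=A'(s)B(s+k)-A(s)B'(s+k),
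\]
with $[s]=s$ when $\kappa=0$. The Wronskian $w_k$ does not depend on $s$.

\begin{prop}\label{P1}
For a weight of order one,
\[
D_N(\gamma)=\prod_{k=0}^{N-2}w_k^{N-1-k}\prod_{i=1}^N\frac{M(\gamma_i)}{\prod_{l=0}^{N-2}B(\gamma_i+l)}\prod_{i<j}[\gamma_j-\gamma_i].
\]
\end{prop}

\begin{proof}
This is a case of \cite[Lemma 3]{Kr}, and we recall the argument. Removing the second product from the rows leaves the entries
$\prod_{l=0}^{j-2}A(\gamma_i+l)\prod_{l=j-1}^{N-2}B(\gamma_i+l)$.
These are forms of degree $N-1$ in $(\cosh\kappa\gamma_i,[\gamma_i])$. Their determinant is therefore a constant times $\prod_{i<j}[\gamma_j-\gamma_i]$.

By continuity and scaling, it suffices to find the constant for generic $\kappa$ and $A=[s-u]$, when $w_k=B(u+k)$. At $\gamma_i=u-i+1$ the matrix is triangular, with $i$th diagonal entry $w_0\cdots w_{N-1-i}\prod_{l<i}[\gamma_i-\gamma_l]$.
\end{proof}

\subsection{Frobenius weights}

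For the three weights in (F) we define instead, respectively,
\begin{align*}
[s]&=s,&\eta&=1/c;\\
[s]&=q^{-s/2}-q^{s/2},&q^\eta&=1-1/c;\\
[s]&=q^{-s/2}(q^s;q^L)_\infty(q^{L-s};q^L)_\infty/(q^L;q^L)_\infty^2,&q^\eta&=-c.
\end{align*}
In the second line we omit $c=1$, which belongs to (Q). In each case $M(s)=[s+\eta]/([s][\eta])$. The first two cases are elementary. The third is Kronecker's case of the ${}_1\psi_1$ sum \cite[\S5.2]{GR}, valid for $0<\re s<L$. The Frobenius determinant \cite{Fr} reads
\begin{equation}\label{Frob}
\det\bigg[\frac{[\eta+x_i+y_j]}{[\eta][x_i+y_j]}\bigg]
=\frac{[\eta+\sum_i(x_i+y_i)]}{[\eta]}\,\frac{\prod_{i<j}[x_j-x_i][y_j-y_i]}{\prod_{i,j}[x_i+y_j]}.
\end{equation}
Taking $x_i=\gamma_i$ and $y_j=j-1$ gives the following.

\begin{prop}\label{P2}
For a Frobenius weight,
\[
D_N(\gamma)=\frac{[\eta+|\gamma|+\binom N2]}{[\eta]}\,\frac{\prod_{i<j}[\gamma_j-\gamma_i][j-i]}{\prod_{i=1}^N\prod_{l=0}^{N-1}[\gamma_i+l]}.
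\]
\end{prop}

Both propositions have the shape
\begin{equation}\label{shape}
D_N(\gamma)=e_N(|\gamma|)\prod_if_N(\gamma_i)\prod_{i<j}[\gamma_j-\gamma_i],
\end{equation}
with $e_N$ constant in Proposition \ref{P1}. This proves (iii)$\Rightarrow$(ii) in Theorem \ref{T1}. The implication (ii)$\Rightarrow$(i) is trivial.

\section{Product formulas and biorthogonal systems}\label{S3}

Let $p_k,q_k$ be monic of degree $k$ with $\int p_k(x)q_l(x^\theta)x^a\,d\mu=h_k\delta_{kl}$. They exist when $a,\,a+k(\theta+1)\in I$. The constants $h_k=Z_{k+1}/((k+1)Z_k)$ are given by Section \ref{S2}. Write
\[
\binom kj_{\!\theta}=\prod_{l=1}^j\frac{[(k-l+1)\theta]}{[l\theta]},\qquad[n]!=[1][2]\cdots[n].
\]

\subsection{Biorthogonal polynomials of q-type}

\begin{prop}
For all four families, in the notation of \eqref{shape},
\[
q_k(x)=\sum_{j=0}^k(-1)^{k-j}\binom kj_{\!\theta}\frac{f_k(a+k\theta)}{f_k(a+j\theta)}\,
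\frac{e_k\big(ka+(\binom{k+1}2-j)\theta\big)}{e_k\big(ka+\binom k2\theta\big)}\,x^j.
\]
\end{prop}

\begin{proof}
Let $\gamma^{(j)}$ be $(a,a+\theta,\dots,a+k\theta)$ with $a+j\theta$ deleted. By Cramer's rule the coefficient of $x^j$ is $(-1)^{k-j}D_k(\gamma^{(j)})/D_k(\gamma^{(k)})$. Now apply \eqref{shape}.
\end{proof}

\subsection{Biorthogonal polynomials of p-type}

Suppose $\gamma_N+N\in I$, and let $\sum_{j=0}^Nc_jx^j$ be the average of $\prod_l(x-x_l)$ with respect to \eqref{PDF}. By Heine's formula it is the monic polynomial orthogonal to $x^{\gamma_1},\dots,x^{\gamma_N}$. For $\gamma_i=a+(i-1)\theta$ it equals $p_N$.

\begin{prop}
Let $0\le j<N$. For a weight of order one with $A=[s-u]$,
\[
c_j=\sum_{n=0}^j\frac{(-1)^{N-n}}{[n]!\,[j-n]!}\prod_{k=-1}^{j-n-2}w_k\prod_{k=N-n}^{N-1}w_k\,\prod_{i=1}^N\frac{[\gamma_i-u+n]}{B(\gamma_i+N-1)}.
\]
The cases in which $A$ has no complex zero follow by a limit. For a Frobenius weight,
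\[
c_j=(-1)^{N-j}\binom Nj_{\!1}\frac{[\eta+|\gamma|+\binom{N+1}2-j]}{[\eta+|\gamma|+\binom N2]}\prod_{i=1}^N\frac{[\gamma_i+j]}{[\gamma_i+N]}.
\]
\end{prop}

\begin{proof}
The second formula follows from Cramer's rule and \eqref{Frob}. For the first, Cramer's rule shows that $c_j$ is a meromorphic function of $\kappa,A,B,\gamma$, so we may take these generic. We have $\sum_mc_mM(s+m)=D_{N+1}(\gamma,s)/D_N(\gamma)$. By Proposition \ref{P1} this says (compare \cite{IN2})
\begin{equation}\label{expand}
\sum_{m=0}^Nc_m\prod_{l=0}^{m-1}A(s+l)\prod_{l=m}^{N-1}B(s+l)=\prod_{k=0}^{N-1}w_k\prod_{i=1}^N\frac{[s-\gamma_i]}{B(\gamma_i+N-1)}.
\end{equation}
Divide by $\prod_{l=0}^jA(s+l)\prod_{l=j-1}^{N-1}B(s+l)$, and sum the residues at $s=u,u-1,\dots,u-j$.

A term with $m>j$ is regular at these points. A term with $m<j$ has no other poles modulo the period $\pi i/\kappa$, and has two more factors in its denominator than in its numerator, so its residues sum to zero. The term $m=j$ gives $c_j/w_{-1}$. Evaluating the residues on the right with $B(u+k)=w_k$ gives the result.
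\end{proof}

\section{Product formulas and the weight}\label{S4}

We shall use two standard facts. The function $M$ is holomorphic on $I+i\R$ and bounded when $\re s$ lies in a compact subset of $I$. By Landau's theorem \cite[Ch.~II]{Wi}, a finite endpoint of $I$ is a singular point of $M$.

\subsection{Split functions}

Call a meromorphic function $Z\not\equiv0$ of two variables \emph{split} if
$\partial_{v_1}\cdots\partial_{v_d}\log Z=0$
for some pairwise non-parallel $v_1,\dots,v_d\in\R^2$. Further directions may always be added. The property is preserved by products, quotients, analytic continuation, translations and real linear changes of variables. Let $\ell_k$ be a real linear form whose kernel is spanned by $v_k$.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(a)] If $Z_N$ has product form, then it is split.
\item[(b)] Each irreducible component of the zero set of a split function lies in a complex line parallel to some $v_k$.
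\item[(c)] Let $\varphi$ be meromorphic (or real analytic) on a convex open set $\Omega$, with $\partial_{v_1}\cdots\partial_{v_d}\varphi=0$. Then every derivative of $\varphi$ of order $d-1$ has the form $\sum_kH_k\circ\ell_k$, with $H_k$ meromorphic (or real analytic) on $\ell_k(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $Z_N$ is positive and analytic. Locally $\log Z_N=\sum\log|f_k\circ\ell_k|$, so it is annihilated by the product of the difference operators with steps $\epsilon v_k$. Let $\epsilon\to0$.

(b) Near a generic point of the component write $Z=F^nU$, with $dF\ne0$ and $U\ne0$. The most singular term of $\partial_{v_1}\cdots\partial_{v_d}\log Z$ is a non-zero multiple of $F^{-d}\prod_k\partial_{v_k}F$. Hence some $v_k$ is everywhere tangent to the component.

(c) The operators $Q_k=\prod_{j\ne k}\partial_{v_j}$ span the homogeneous operators of order $d-1$. The function $Q_k\varphi$ is constant on the fibres of $\ell_k$ in $\Omega$, since these are connected.
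\end{proof}

We call the lines in (b) \emph{zero lines}. When $\tau$ is a positive integer, put $s_k=a+k\theta$, $y=s_0$ and $x=s_\tau$. Expanding the integrand of \eqref{Z} gives
\begin{equation}\label{Z2}
Z_2=\sum_{j,k=0}^\tau(-1)^{j+k}\binom\tau j\binom\tau kM(s_k+j)\,M(s_{\tau-k}+\tau-j).
\end{equation}

\begin{lemma}\label{L2}
Let $\tau$ be a positive integer and $|I|>\tau$. If $Z_2$ is split, then $M$ extends meromorphically to $\C$.
\end{lemma}

\begin{proof}
Let $e<\re s<e'$ be the largest strip to which $M$ extends meromorphically. By inversion it suffices to exclude $e>-\infty$. Put $\Sigma=\{e<\re s<e'-\tau\}$. For $(x,y)\in\Sigma^2$ we have
\[
Z_2=2M(y)M(x+\tau)+R(x,y),
\]
where $R$ involves $M(s_k+j)$ only for $(j,k)\ne(0,0),(\tau,\tau)$. The function $\varphi=\partial_x\partial_y\log Z_2$ satisfies Lemma \ref{L1}(c) on $\Sigma^2$, with forms $\ell_k$ that involve both $x$ and $y$.

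Fix a real $x_1\in\Sigma$. There is $\epsilon>0$ such that, whenever $\re x=x_1$ and $|\re y-e|\le\epsilon$, all arguments of $M$ in $R$ lie in the strip and $\ell_k(x,y)\in\ell_k(\Sigma^2)$ for all $k$. Let $Y$ be any horizontal segment $|\re y-e|\le\epsilon$. Choose $x_0$ with $\re x_0=x_1$ so that $\{x_0\}\times Y$ avoids the poles of all the $H_k\circ\ell_k$; only countably many values of $\im x_0$ are excluded. Then $\varphi$ extends holomorphically to a convex product neighbourhood of $\{x_0\}\times Y$.

Integrating, we get $Z_2=f(y)U(x,y)$ on the part $\re y>e$ of this neighbourhood, where $U$ is meromorphic on all of it. Hence
\[
f(y)\,\partial_x\frac{U}{M(x+\tau)}=\partial_x\frac{R}{M(x+\tau)}.
\]
The derivative on the left is not identically zero. Otherwise $Z_2/M(x+\tau)$ would be independent of $x$, and so would vanish identically, because $Z_2=0$ when $x=y$. Therefore $f$, and with it $M(y)$, extends meromorphically to a thin rectangle around $Y$. These extensions agree on overlaps, so the strip was not maximal.
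\end{proof}

\subsection{Two particles}

For the rest of this section $\tau=1$ and $|I|>3$.

\begin{prop}\label{Ptwo}
Suppose $Z_2$ is split, and let $\Lambda$ be the group of periods of the meromorphic function $r$. Then one of the following holds.
\begin{enumerate}
\item[(1)] $\mu$ has order one, with $\kappa^2$ real.
\item[(2)] After a complex translation of $s$, $r$ is a M\"obius function of $s^2$, $\cosh\kappa s$ or $\wp(s)$, according as $\Lambda$ has rank $0$, $1$ or $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $Z_2=2M(x)M(y)(r(x)-r(y))$, the function $r(x)-r(y)$ is split on $\C^2$. By Lemma \ref{L1}(b), any solution of $r(x)=r(y)\ne\infty$ lies on a line $y=cx+d$, with $c$ real and non-zero, along which the equation holds identically. If $|c|\ne1$, iterating this map or its inverse shows that $r$ is constant. Thus $c=\pm1$.

Let $\Gamma$ be the discrete group of maps $s\mapsto\pm s+d$ that preserve $r$. The induced map $\C/\Gamma\to\mathbb P^1$ is injective away from its poles, hence injective. If $\Gamma=\Lambda$, the quotient cannot be a torus, so it is $\C$ or $\C^*$ with coordinate $s$ or $e^{2\kappa s}$. Here $\kappa^2$ is real because $\overline\Lambda=\Lambda$. If $\Gamma\neq\Lambda$, translate so that it contains $s\mapsto-s$. The quotient is then $\C$ or $\mathbb P^1$, with coordinate $s^2$, $\cosh\kappa s$ or $\wp(s)$. Finally, an injective meromorphic function on $\C^*$, $\C$ or $\mathbb P^1$ is M\"obius.
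\end{proof}

\subsection{Three particles}

In case (2), let $\sigma(s)$ be $s$, $e^{\kappa s/2}-e^{-\kappa s/2}$, or the Weierstrass function of $\Lambda$. Since $r$ is strictly increasing on $J$ and $|J|>2$, we have $2\notin\Lambda$.

\begin{prop}\label{Pthree}
In case (2), suppose that $Z_3$ is split. Then $r(s)=K\Phi(s+1)/\Phi(s)$, where $K\neq0$, $\Phi(s)=\sigma(s-u)/\sigma(s-v)$ and $u-v\notin\Lambda$.
\end{prop}

\begin{proof}
Use the translated variable. Write $r=A/B$, where $A,B$ is a basis of the span of $\{1,s^2\}$, $\{1,\cosh\kappa s\}$ or $\{\sigma^2,\sigma^2\wp\}$. Then $A(x)B(y)-A(y)B(x)$ is a non-zero multiple of $\sigma(x-y)\sigma(x+y)$. It suffices to find $c$ with
\begin{equation}\label{common}
A(c)=B(c+1)=0.
\end{equation}
Indeed, then $A\propto\sigma(s-c)\sigma(s+c)$ and $B\propto\sigma(s-c-1)\sigma(s+c+1)$, and we may take $\Phi=\sigma(s-c-1)/\sigma(s+c)$.

The vector $V(s)=\big(B(s)B(s+1),\,A(s)B(s+1),\,A(s)A(s+1)\big)$ is proportional to $(M(s),M(s+1),M(s+2))$. Hence $\det[V(s-\theta),V(s),V(s+\theta)]$ is split. Scale each row to the form $(1/r(\cdot),1,r(\cdot+1))$ and subtract the middle row from the others. This shows that the determinant is a constant times $\sigma(\theta)^2E$, where
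\begin{multline*}
E=A(s+\theta)B(s-\theta+1)\sigma(2s-\theta)\sigma(2s+\theta+2)\\
-A(s-\theta)B(s+\theta+1)\sigma(2s+\theta)\sigma(2s-\theta+2).
\end{multline*}
So $E$ is split. It is odd in $\theta$, and $s\mapsto-1-s$ interchanges the roles of $A$ and $B$.

\emph{If $E$ vanishes on a line $\theta=\pm(s-c)$, then \eqref{common} holds.} To see this, suppose $V(c)\ne0$. Let $\psi$ be the ratio of two independent linear forms in $V$ that vanish at $V(c)$. Then $\psi(s)=\psi(2s-c)$, so $\psi$ is constant and the determinant vanishes identically, which is false. Thus $V(c)=0$. As $A$ and $B$ have no common zero, this is \eqref{common}.

\emph{Rank $0$.} The polynomial $E$ is a product of linear factors. If $A$ and $B$ are monic quadratics, its leading part is $12\theta s^2(s^2-\theta^2)$, so it has a factor $s-\theta-c$, as required. Otherwise we may take $A=s^2-\alpha$ and $B=1$, and then
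\[
E=4\theta\big(4s^3+3s^2+\alpha-(s+1)\theta^2\big).
\]
The cubic must have a factor free of $\theta$. This can only be $s+1$, so $\alpha=1$. The quotient $4s^2-s+1-\theta^2$ is irreducible, a contradiction.

\emph{Rank $1$.} Put $z=e^{\kappa s}$, $t=e^\kappa$ and $H=tz^2+(tz^2)^{-1}$. Note that $t^2\ne1$. If $A=z+z^{-1}-\alpha$ and $B=z+z^{-1}-\alpha'$ with $\alpha\ne\alpha'$, expansion gives $E=2\sinh\kappa\theta\,(2P\cosh\kappa\theta+Q)$, where
\begin{align*}
P&=(t^{-1}-t)H+(\alpha't-\alpha)z+(\alpha-\alpha'/t)z^{-1},\\
Q&=H\big((\alpha t-\alpha')z+(\alpha'-\alpha/t)z^{-1}\big)+(t^{-1}-t)(\alpha\alpha'+H)+t^2-t^{-2}.
\end{align*}
As $P\not\equiv0$, there is a zero line $\theta=ms+c$, with $m$ real, such that
\begin{equation}\label{cosh}
2\cosh\kappa(ms+c)=-Q/P.
\end{equation}
The numbers $\alpha t-\alpha'$ and $\alpha'-\alpha/t$ are not both zero. Comparing growth in \eqref{cosh} as $z\to\infty$ or $z\to0$ gives $m=\pm1$, as required.

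Otherwise we may take $B=1$. The same formula for $E$ then holds with
\[
P=(tz)^{-1}-tz,\qquad Q=H(z-z^{-1})+(t-t^{-1})\alpha.
\]
Now $-Q/P\sim z^2$ as $z\to\infty$, so \eqref{cosh} forces $Q=-(z^2+z^{-2})P$. The coefficient of $z$ gives $t^2=1$, a contradiction.

\emph{Rank $2$.} Each of $A,B$ is a multiple of a function $\sigma(s-\alpha)\sigma(s+\alpha)$. As a function of $\theta$, $E/\sigma(\theta)^6$ is odd and elliptic, with poles only on $\Lambda$. It therefore equals $\wp'(\theta)(P(s)\wp(\theta)+Q(s))$. Here $P$ is a multiple of $\partial_\theta E(s,0)$, that is, of
\[
A(s)B(s+1)\sigma(2s)\sigma(2s+2)\Big(\frac{A'(s)}{A(s)}-\frac{B'(s+1)}{B(s+1)}-\zeta(2s)+\zeta(2s+2)\Big).
\]
The last factor has residue in $\Z+\frac12$ at $s=0$, so $P\not\equiv0$. Hence $-Q/P=\wp(ms+c)$ for some real $m\ge0$.

Translating $s$ by a period multiplies both terms of $E$ by the same factor, which is independent of $\theta$. So $Q/P$ is elliptic, $m\Lambda\subset\Lambda$, and $m$ is an integer. Moreover
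\[
E=F(s)\,\sigma(2\theta)\,\sigma(\theta-ms-c)\,\sigma(\theta+ms+c),
\]
where $F$ is entire because $E$ is. Set $\theta=2s$. Since $\sigma(2)\ne0$, we find that
\[
\sigma((2-m)s-c)\,\sigma((2+m)s+c)\quad\text{divides}\quad A(s)B(3s+1).
\]
Counting zeros modulo $\Lambda$ gives $8+2m^2\le2+18$, so $m\le2$. The zeros of $B(3s+1)$ form two cosets of $\Lambda/3$, and each of these meets a coset of $\Lambda/2$ or $\Lambda/4$ in at most one point modulo $\Lambda$. So $m=2$ would give $16\le2+2$, and $m=0$ would give $8\le2+4$. Hence $m=1$, as required.
\end{proof}

\begin{remark}
The condition on $Z_3$ cannot be dropped. The weight $2K_0(2\sqrt x)\,dx/x$ has $r(s)=s^2$ and $Z_2=2\Gamma(a)^2\Gamma(a+\theta)^2\theta(2a+\theta)$. By the rank $0$ calculation, its $Z_3$ is not split.
\end{remark}

\subsection{Recovering the weight}

We now finish the proof of (i)$\Rightarrow$(iii). We use only that $Z_2$ and $Z_3$ are split.

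\emph{Case (1).} If $\kappa$ is real and non-zero, then \eqref{rq} holds and $\mu$ is in (Q). If $\kappa=0$, then $r$ is a real M\"obius function, positive and increasing on $J$. Up to equivalence, $J\subset(0,\infty)$ and $r(s)$ is $s$, $s/(s+c)$ or $s/(c-s)$, with $c>0$. This is also the ratio for
\[
M_0(s)=\Gamma(s),\qquad\Gamma(s)/\Gamma(s+c),\qquad\Gamma(s)\Gamma(c+1-s)
\]
respectively, which are Mellin transforms of weights equivalent to those in (C).

If $\kappa=i\pi/L$, then $r$ has one zero and one pole in each period, both real, and $J$ lies between a zero and the next pole. Up to equivalence, $r$ is \eqref{rh} with $1<2g<L+1$ and $J\subset(-g,g-1)$. We put $M_0=G_g$. Its integrand in \eqref{G} is $\cosh2st-1$ times a function equal to $2h/(Lt^2)+O(1)$ near $t=0$. Hence $\log|M_0(s)|=-2\pi h|\im s|/L+O(1)$ on closed substrips, where $2h<L$.

In all these cases $M_0$ has no zeros on $I+i\R$. So $M/M_0$ extends to an entire function of period $1$, which is $O(e^{b|\im s|})$ for some $b<2\pi$. It is therefore constant.

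\emph{Case (2).} By Proposition \ref{Pthree}, $\omega=M/(K^s\Phi)$ is meromorphic with period $1$. A pole of $\omega$ would give two zeros of $\Phi$ in $I+i\R$ that differ by $1$. Since $1\notin\Lambda$, $\omega$ is entire.

Choose $T>0$, with $iT\in\Lambda$ if $\Lambda\not\subset\R$. Take a generic horizontal unit segment in $I+i\R$. There is a real $b$ such that $|K^s\Phi|\asymp e^{bn}$ on its translates by $inT$, for all large $|n|$. (If $\Lambda\subset\R$, this holds because $\Phi$ has non-zero limits as $\im s\to\pm\infty$.) As $M$ is bounded there, the $j$th Fourier coefficient of $\omega$ is $O(e^{(2\pi jT-b)n})$ as $n\to\pm\infty$. Only one coefficient can be non-zero, so
\[
M(s)=Ce^{ks}\sigma(s-u)/\sigma(s-v).
\]
Recall that $M$ is real on the real axis. There are four possibilities for $\Lambda$.

If $\Lambda=0$, then up to equivalence $M=c+1/s$ with $I=(0,\infty)$. This is the first weight in (F).

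If $\Lambda=iT\Z$, put $q=e^{-2\pi/T}$. Up to equivalence $M=C(1-Uq^s)/(1-Vq^s)$, with $U,V$ real and $|Vq^s|<1$ on $I$. Thus $\mu$ has mass $C$ at $1$ and mass $C(V-U)V^{n-1}$ at $q^n$ for $n\ge1$. Positivity forces $V>0$, and we obtain the second weight in (F).

If $\Lambda=L\Z$ with $L>0$, then $u$ and $v$ are real. By Landau's theorem $I$ is the interval between two consecutive poles. It then contains a zero of $M$, which is impossible.

If $\Lambda$ has rank $2$, then $r$ has a real period, so $I$ is bounded. We may take $I=(0,L)$, and the set of poles of $M$ is then $\Lambda$. There are no poles in $I+i\R$, so $\Lambda=L\Z+iT\Z$ for some $T>0$. The multiplier of $M$ under $s\mapsto s+iT$ has modulus one by boundedness, and a dilation makes it equal to one. Then $\mu=\sum m_n\delta_{q^n}$ with $q=e^{-2\pi/T}$. The residues at $0$ and $L$ have opposite signs, so $M(s-L)=-cM(s)$ with $c>0$. In
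\[
m_n=\frac1{iT}\int_{L/2-iT/2}^{L/2+iT/2}M(s)q^{-ns}\,ds,
\]
move the contour to the left by $L$. This gives $(1+cq^{Ln})m_n=2\pi T^{-1}\operatorname{Res}_0M$, the third weight in (F). Theorem \ref{T1} is proved.\qed

\subsection{Ensembles allowing negative eigenvalues}

On $\R\setminus\{0\}$, replace $x^\theta$ in \eqref{Z} by $(\operatorname{sgn}x)|x|^\theta$ and $x^a$ by $|x|^a$, as in \cite{FI}. Let $d\mu=(1+cx)\,d\mu_0$, where $\mu_0$ is even with infinite support and $|cx|\le1$ on that support. Let $\nu$ be the image of $\mu_0$ under $x\mapsto x^2$, and put $d\nu'=(1-c^2x)\,d\nu$.

\begin{corollary}
Suppose that $|I|>3$ for $\nu$. Then $Z_3,\dots,Z_6$ have product form if and only if $\nu$ and $\nu'$ both satisfy (iii) of Theorem \ref{T1}. In that case every $Z_N$ that is defined has product form.
\end{corollary}

\begin{proof}
Put $z_N=Z_N/N!$ and $M_0(s)=\int|x|^sd\mu_0$. Then $z_N$ is a determinant indexed by $0\le i,j<N$. Its entries are $M_0(a+i\theta+j)$ for $i+j$ even, and $cM_0(a+i\theta+j+1)$ for $i+j$ odd. Subtract $c$ times column $j+1$ from column $j$, for $j=N-2,N-4,\dots$. Sorted by parity, the matrix becomes block triangular. With $a'=(a+\theta+1)/2$ we obtain
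\[
z_{2n}=z_n^{\nu'}(a/2,\theta)\,z_n^{\nu}(a',\theta),\qquad
z_{2n+1}=z_{n+1}^{\nu}(a/2,\theta)\,z_n^{\nu'}(a',\theta).
\]
If $z_3,\dots,z_6$ are split, then so are $z_2^\nu,z_2^{\nu'},z_3^\nu,z_3^{\nu'}$ in turn, and (iii) follows. The converse is immediate.
\end{proof}

For $c=0$ the factorisation is that of \cite{FI}, and the corollary covers the even weights. A non-even example is $(1-x)^b(1+x)^{b+1}dx$ on $(-1,1)$.

\section{Product formulas for general $\beta$}\label{S5}

We now prove Theorem \ref{T2}. Put $S=\log(x_1x_2)$, $Y=\frac12|\log(x_1/x_2)|$, $s=a+\tau(1+\theta)/2$ and $d\rho=(\sinh Y)^\tau d\mu(x_1)d\mu(x_2)$. Then
\begin{equation}\label{H}
Z_2=(4\theta)^\tau H(s,\theta),\qquad
H(s,\theta)=\int e^{sS}\Big(\frac{\sinh\theta Y}{\theta Y}\Big)^\tau Y^\tau\,d\rho.
\end{equation}
For a log-normal weight $S$ and $Y$ are independent, so $Z_2$ is a function of $s$ times a function of $\theta$. From now on we assume that $Z_2$ is split, and prove the converse.

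\subsection{Non-integer $\tau$}

Let $I'=\{s:s\pm\tau/2\in I\}$; we may assume $0\in I'$. For $s\in I'$ put $A_n(s)=\int e^{sS}Y^{\tau+2n}d\rho$.

\emph{Compact support.} Suppose that the support of $\mu$ is compact in $(0,\infty)$, and let $\Delta$ be the maximum of $Y$ on it. Then $H$ is holomorphic for $s\in\C$ and $\theta$ off the two rays $\pm i[\pi/\Delta,\infty)$. The function $A_0=H(\cdot,0)$ has exponential type and is not an exponential, so it has a zero $z$. By Lemma \ref{L1}(b), $H(z-c\theta,\theta)\equiv0$ for some real $c$.

The jump of this function at $\theta=it$, for $\pi/\Delta<t<2\pi/\Delta$, is
\[
\pm2i\,t^{-\tau}\sin(\pi\tau)\int_{Y>\pi/t}e^{(z-ict)S}|\sin tY|^\tau\,d\rho.
\]
As $t\downarrow\pi/\Delta$, $S$ tends uniformly to a constant on the domain of integration. So the jump is non-zero for $t$ near $\pi/\Delta$, a contradiction.

\emph{Non-compact support.} Now $Y$ is unbounded. The function $\partial_s\log H$ is annihilated by an operator $\prod_k(\partial_\theta-c_k\partial_s)$. The range of each form $s+c_k\theta$ on the real domain of $H$ contains $I'$. By Lemma \ref{L1}(c) and integration, for each $s\in I'$ the ratio $H(s,\theta)/H(0,\theta)$ extends analytically across $\theta=0$.

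Write $(\sinh z/z)^\tau=\sum b_nz^{2n}$. For $z\ge0$ the remainder after $n$ terms is $O(z^{2n}e^{\tau z})$. Hence $H\sim\sum b_nA_n(s)\theta^{2n}$ as $\theta\downarrow0$, and
\begin{equation}\label{conv}
b_nA_n(s)=\sum_{j=0}^ne_j\,b_{n-j}A_{n-j}(0),\qquad|e_j|\le C^{j+1},\qquad e_0=\Psi(s):=\frac{A_0(s)}{A_0(0)}.
\end{equation}
Since $\tau\notin\Z$, Darboux's method gives $b_n\sim b(-\pi^2)^{-n}n^{-\tau-1}$ with $b\ne0$. Thus $|b_{n-j}/b_n|\le C^j$ for large $n$. By H\"older's inequality, $A_{n-j}(0)/A_n(0)\le\epsilon_n^j$, where $\epsilon_n=(A_0(0)/A_n(0))^{1/n}$. As $Y$ is unbounded, $\epsilon_n\to0$. So \eqref{conv} yields
\begin{equation}\label{limA}
A_n(s)/A_n(0)\to\Psi(s),\qquad s\in I'.
\end{equation}

The series $\sum A_n(s)T^{2n}/(2n)!=\int e^{sS}Y^\tau\cosh(TY)\,d\rho$ has radius of convergence $2\operatorname{dist}(s,\partial I)-\tau$. By \eqref{limA} this is independent of $s\in I'$. Hence $I=\R$.

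Let $\chi(z)=\sum z^{\tau+2n}/\Gamma(\tau+2n+1)$, so that $\chi(z)\sim e^z/2$ as $z\to\infty$. By \eqref{limA}, the ratio $\int e^{sS}\chi(TY)d\rho\big/\int\chi(TY)d\rho$ tends to $\Psi(s)$ as $T\to\infty$. In this limit every bounded range of $Y$ is negligible. The numerator is therefore asymptotic to a constant times $M(s+t)M(s-t)$, with $t=(T+\tau)/2$. The same holds for $\theta^\tau H(s,\theta)$ as $\theta\to\infty$, with $t=\tau(\theta+1)/2$. Consequently
\begin{equation}\label{limM}
\lim_{\theta\to\infty}\frac{H(s,\theta)}{H(0,\theta)}=\lim_{t\to\infty}\frac{M(s+t)M(s-t)}{M(t)M(-t)}=\Psi(s).
\end{equation}

The second central differences of $\log(M(s+t)M(s-t))$ in $s$ and in $t$ are equal. By \eqref{limM}, each second difference of $\log\Psi(s)$ is the limit of that of $\log(M(t)M(-t))$, and so is independent of $s$. Thus $\log\Psi$ is a polynomial of degree at most two. Also $\log(M(t)M(-t))=O(t^2)$, so by convexity $\log M(t)=O(t^2)$.

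In particular $A_0$ has no complex zeros. If $H(\cdot,\theta)$ had a zero for some $\theta>0$, following its zero line as $\theta\downarrow0$ would give a zero of $A_0$. So $H(\cdot,\theta)$ is zero-free and of order at most two, whence $\partial_s\log H=\alpha_1(\theta)s+\alpha_0(\theta)$. The differential equation makes $\alpha_1$ and $\alpha_0$ polynomials, and by \eqref{limM} they are constant.

Therefore $H(s,\theta)=\Psi(s)H(0,\theta)$, and $A_n(s)=\Psi(s)A_n(0)$ for all large $n$. Since $Y$ has all exponential moments, the moment problem for $Y$ is determinate. It follows that, under $\mu\otimes\mu$ conditioned on $Y>0$, the variable $S$ is Gaussian and independent of $Y$. It is not constant, because $\mu$ has infinite support.

An atom of $\mu$ at $x_0$ would give positive mass to the event $|S-2\log x_0|=2Y>0$, which contradicts this independence. So $Y>0$ almost surely, and $M(s)^2=M(0)^2\Psi(s)$. Thus $\mu$ is log-normal.

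\subsection{Integer $\tau\ge2$ with $I\ne\R$}

We may assume $I=(0,L)$ with $2\tau<L\le\infty$. By Lemma \ref{L2} and Landau's theorem, $M$ is meromorphic with a pole at $0$. We examine \eqref{Z2} at real points where all $s_k<L-\tau$.

Let $\mathcal P$ be the set of real $s<L-\tau$ such that one of $s,s+1,\dots,s+\tau$ is a pole of $M$. Its two largest elements are $0$ and $-\delta$, with $0<\delta\le1$. For $p\in\mathcal P$ the line $s_0=p$ is a polar line of $Z_2$, because the functions $M(\cdot+j)$ are linearly independent. We use two observations.

\begin{enumerate}
\item[(A)] Suppose that at some point exactly one $s_k$ lies in $\mathcal P$, with $s_k>-1$, and that $s_{\tau-k}>-\tau$. The only singular terms of \eqref{Z2} add up to a non-zero multiple of $M(s_k)M(s_{\tau-k}+\tau)$, whose second factor is positive. So $Z_2=\infty$ there, and no zero line passes through the point.

\item[(B)] Suppose that exactly two polar lines $s_k=p$ and $s_l=p'$ meet at a point, that no other $s_j$ lies in $\mathcal P$, and that no term of \eqref{Z2} is singular on both lines. Locally $Z_2=U/(s_k-p)^n+U'/(s_l-p')^{n'}$, where $U,U'$ are holomorphic and $n,n'\ge1$ are the pole orders. The numerator $U(s_l-p')^{n'}+U'(s_k-p)^n$ vanishes at the point, but not identically on either line. So a real zero line, different from both, passes through the point.
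\end{enumerate}
The last hypothesis of (B) holds whenever $s_0+s_\tau+\tau>0$, since this is the sum of the two arguments in each term.

\emph{The case $\tau\ge3$.} Consider the triangle $s_0\ge-\delta$, $s_1\le0\le s_3$. By (B), a zero line passes through the point $s_0=-\delta$, $s_2=0$, which is interior to one side. This line is not that side. Nor is it the line $s_2=0$, which leads to the opposite vertex. So it meets the interior of the side $s_1=0$ or of the side $s_3=0$, contradicting (A).

\emph{The case $\tau=2$.} Write points as $(s_0,s_1,s_2)$. We have
\begin{multline}\label{tau2}
\tfrac12Z_2=M(s_0)M(s_2+2)-2M(s_0+1)M(s_2+1)+M(s_0+2)M(s_2)\\
-2M(s_1)M(s_1+2)+2M(s_1+1)^2.
\end{multline}
By (B), a zero line $\mathcal L$ passes through $(-\delta,0,\delta)$. Parametrise it as $s_0=-\delta+\alpha s_1$, with $\alpha\ne0$. If $\alpha\ge1$, it contains $(0,\delta/\alpha,2\delta/\alpha)$, contradicting (A). So $\alpha<1$, and $\mathcal L$ contains $(p_*,p_*/2,0)$ with $p_*=-2\delta/(2-\alpha)$. By (A), $p_*\in\mathcal P$. Since $p_*\ne-\delta$, this gives $-2\delta<p_*<-\delta$.

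Suppose $\delta<1$. Let $p$ be the largest element of $\mathcal P$ below $-\delta$, so that $p>-2\delta$. By (B), a zero line passes through $(p,-\delta,-2\delta-p)$ and enters the rectangle $p\le s_0\le-\delta\le s_2\le0$. It does not meet $s_1=-\delta$ again. By (A), it can leave only through the corner $s_0=-\delta$, $s_2=0$. Both $s_0$ and $s_2$ then increase along it, so it reaches $s_1=0$ with $-\delta<s_0<0$. This contradicts (A).

Suppose $\delta=1$, and let $n(s)$ be the order of the pole of $M$ at $s$. The poles in \eqref{tau2} must cancel along $\mathcal L$. At $(-1,0,1)$ this gives $n(-1)\le n(0)$, and at $(p_*,p_*/2,0)$ it gives $n(p_*)=n(0)$. Now consider the point $(p_*,-1,-2-p_*)$. The first line of \eqref{tau2} has a pole of order $n(0)$ in $s_0$, with non-zero leading coefficient. The second has a pole of order $2n(0)$ in $s_1$. These cannot cancel along the zero line supplied by (B), a contradiction.

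\subsection{Integer $\tau\ge2$ with $I=\R$}

Now $Z_2$ is entire. With $\theta=(x-y)/\tau$ we have $Z_2(y,x)=(-1)^\tau Z_2(x,y)$, and
\begin{equation}\label{ordered}
Z_2(x,y)=2\iint_{u>v}u^xv^y\big(1-(v/u)^\theta\big)^\tau(u-v)^\tau\,d\mu(u)\,d\mu(v).
\end{equation}

\emph{Compact support.} Let $u_-<u_+$ be the extreme points of the support, and put $F_\pm(y)=\int v^y(u_\pm-v)^\tau d\mu(v)$. By \eqref{ordered}, $Z_2/(2M(x))\to F_\pm(y)$ as $x\to\pm\infty$, locally uniformly in $y\in\C$.

Take a small circle around a zero $y_0$ of $F_+$. For all large $x$, $Z_2(x,\cdot)$ has no zero on this circle. A zero line of non-zero slope that meets the enclosed disc would later cross the circle, so every zero line meeting the disc for large $x$ has $y$ constant. By Hurwitz's theorem, the multiplicity of $y_0$ in $F_+$ is that of the line $y=y_0$ in $Z_2$. Conversely, every zero line with $y$ constant gives a zero of $F_+$. The same holds for $F_-$, so $F_+=Ce^{by}F_-$ by Hadamard's theorem.

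If neither of $u_\pm$ is isolated in the support, comparing supports gives $b=0$. Then $(u_+-v)^\tau=C(u_--v)^\tau$ on the support, which is absurd. So we may assume that $u_+=1$ is isolated. Let $u_1<1$ be the next point of the support. The function $F_+$ is not an exponential, so it has a zero $y$, and $Z_2(\cdot,y)\equiv0$. On the other hand, \eqref{ordered} gives
\[
\tfrac12Z_2(x,y)=\mu(\{1\})\sum_{k=1}^\tau(-1)^k\binom\tau kF_+(y+k\theta)+O(u_1^x),\qquad x\to\infty.
\]
The integral $F_+(y+k\theta)$ concentrates at $u_1$, so its modulus is $u_1^{kx/\tau+o(x)}$. Since $\tau>1$, the term $k=1$ dominates, a contradiction.

\emph{Non-compact support.} By inversion we may assume that the support is unbounded above. Then $\epsilon(x)=1/r(x+\tau-1)$ decreases to $0$. For $\theta\ge2$ and all $t>0$,
\[
(1-t^\theta)^\tau(1-t)^\tau\mathbf 1_{t<1}=1-\tau t+O(t^2).
\]
So \eqref{ordered} gives, as $x\to\infty$ and locally uniformly in real $y$,
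\[
\omega(x,y):=\log\frac{Z_2}{2M(x+\tau)M(y)}=-\tau\,r(y)\,\epsilon(x)\,(1+o(1)).
\]

We first show that $r$ is a finite sum of real exponentials. We have $\partial_xP\omega=0$, where $P=\partial_y\prod_k(\partial_x+c_k\partial_y)$ and the $c_k$ are real, non-zero and distinct. Since $\omega\to0$ as $x\to\infty$, in fact $P\omega=0$. Hence $\omega$ is also annihilated by the corresponding products of differences.

By Helly's theorem there are $x_n\to\infty$ such that $\epsilon(x_n+x)/\epsilon(x_n)\to e(x)\in[0,1]$ for all $x\ge0$. If $e$ vanished on $(0,\infty)$, the difference equation with steps increasing $x$ would make $r$ constant. So $e>0$ on some interval. In the limit, $P(e(x)r(y))=0$ for $x>0$ in the sense of distributions. Testing in either variable shows that $r$ and $e$ satisfy non-trivial linear differential equations with constant coefficients. Both are therefore exponential polynomials.

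The function $1/e$ is also an exponential polynomial, being a limit of multiples of translates of $r$. Hence $e(x)=Ce^{-bx}$ with $b$ real, and $\partial\prod_k(c_k\partial-b)r=0$. A polynomial cannot be positive and strictly increasing on $\R$, so $b\ne0$. This proves the claim.

Let $\lambda>0$ be the largest exponent in $r$. From $M(s+1)=r(s)M(s)$ it follows that, for a suitable $b'$,
\[
\psi(s)=\log M(s)-\lambda s^2/2-b's
\]
is bounded for $s\ge0$. It remains to show that $\psi$ is constant.

The terms of \eqref{Z2} with $k=0$ or $k=\tau$ add up to $M(x)M(y)W(x,y)$, where $W$ is a finite sum of real exponentials. Write $Z_2=M(x)M(y)W\cdot(1-X)$. As $x\to\infty$, the terms with index $k$ contribute at most $\exp(-\lambda k(\tau-k)\theta^2+O(\theta))$ to $X$. The terms with $k=1$ and $k=\tau-1$ dominate, and they give
\[
X\sim C\,\frac{M(x-\theta+\tau)M(y+\theta)}{M(x+\tau)M(y)}.
\]
Here $C=\tau$ if $\tau\ge3$, and $C=2(1-e^{-\lambda})$ if $\tau=2$. Equivalently,
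\begin{multline}\label{X}
\log X=-\lambda\big((\tau-1)\theta^2+\tau\theta\big)+\log C\\
+\psi(x-\theta+\tau)+\psi(y+\theta)-\psi(x+\tau)-\psi(y)+o(1).
\end{multline}

Let $\mathcal D$ be a product of differences in all the directions $v_k$, among which we include $(1,0)$, $(0,1)$ and $(1,1)$. Take the step $(h,h)$ in the last direction, and steps that increase $\theta$ in all the others. Then $\mathcal D\log W+\mathcal D\log(1-X)=0$. For fixed $y$, the function $\exp(\mathcal D\log W)$ is a ratio of finite sums of real exponentials in $x$. It equals $1+O(e^{-cx^2})$ for some $c>0$, so it is identically $1$. Thus $\mathcal D\log(1-X)=0$.

By \eqref{X}, the terms of this equation in which $\theta$ has been increased are $o(X(x,y))$. Hence $X(x+h,y+h)/X(x,y)\to1$. With $\psi_h=\psi(\cdot+h)-\psi$, this says
\[
\psi_h(y)=\lim_{x\to\infty}\big(\psi_h(x-\theta+\tau)+\psi_h(y+\theta)-\psi_h(x+\tau)\big).
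\]
Each argument on the right is an increasing linear function of $x$, and $\psi$ is bounded at $+\infty$. So each term has mean zero as $x\to\infty$. Therefore $\psi_h(y)=0$ for all $h$ and $y$. Thus $\log M$ is quadratic and $\mu$ is log-normal. Theorem \ref{T2} is proved.\qed

\end{document}
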